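\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\cL}{\mathcal L}
\newcommand{\sC}{\mathscr C}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\tN}{\widetilde N}

\begin{document}

\title[Jump diffusions with irregular coefficients]{Regularity of jump diffusions with irregular coefficients: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhao's theorem on SDEs with H\"older drift and multiplicative $\alpha$-stable like noise: strong well-posedness, Malliavin differentiability and the $C^1$ flow property, for all $\alpha\in(0,2)$ and possibly singular L\'evy measures. The underlying Schauder estimate is obtained, with no loss in the exponent, by maximizing a derivative of the heat extension of the solution over position and scale together. At such a maximum the Hessian cannot be small, and Taylor's formula then gives the required dissipation.
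\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main results}
Let $Z$ be a L\'evy process in $\R^d$ with triplet $(0,0,\nu)$, and consider
\begin{equation}\label{SDE}
\dd X_t(x)=b(X_t(x))\,\dd t+\sigma(X_{t-}(x))\,\dd Z_t,\qquad X_0(x)=x\in\R^d .
\end{equation}
Zhao \cite{Zha21} proved that the solution is differentiable both in $x$ and in the noise, even though $b$ is only H\"older continuous. Most of the work there concerns the resolvent equation
\begin{equation}\label{PDE}
\lambda u-\cL^bu=f,
\end{equation}
where
\[
\cL^bu(x):=\int\big[u(x+\sigma(x)z)-u(x)-\nabla u(x)\cdot\sigma(x)z\mathbf 1_{B_1}(z)\big]\nu(\dd z)+b(x)\cdot\nabla u(x).
\]
This equation presents two difficulties: the drift is the term of highest order when $\alpha<1$, and $\nu$ need not have a density. Our purpose is to reprove both main theorems of \cite{Zha21} with one maximum principle argument that deals with the two at once.

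Throughout, $\alpha\in(0,2)$ and $B_r$ is the open ball of radius $r$ about the origin. The hypotheses are those of \cite{Zha21}.
\begin{itemize}
\item[(A$_1$)] The measure $\nu$ is symmetric. For some $c_0,\rho\in(0,1)$, all $r\in(0,\rho)$ and all unit vectors $e$,
\[
\int_{B_r}\langle e,z\rangle^2\nu(\dd z)\ge c_0r^{2-\alpha},\qquad \int_{B_r}|z|^2\nu(\dd z)\le c_0^{-1}r^{2-\alpha}.
\]
\item[(A$_2$)] For some $\Lambda\ge1$, we have $\|\nabla\sigma\|_\infty\le\Lambda$ and $\Lambda^{-1}|\xi|\le|\sigma(x)\xi|\le\Lambda|\xi|$ for all $x,\xi$.
\item[(A$_3$)] $b\in C_b^\beta$ for some $\beta>1-\alpha/2$.
\item[(A$_4$)] $\sigma\in C_b^{1+\delta}$ with $\delta>0$, and $\operatorname{supp}\nu$ is a compact subset of $B_{r_0}$, where $r_0=\|\nabla\sigma\|_\infty^{-1}$.
\end{itemize}
We write $\|\cdot\|_\theta$ for the norm of the H\"older--Zygmund space $\sC^\theta=B^\theta_{\infty,\infty}$, $0<\theta<\infty$, and $\|\cdot\|_\infty$ for the supremum norm. If $\theta$ is not an integer, $\sC^\theta$ is the H\"older space $C_b^\theta$.

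\begin{theorem}\label{T1}
Let $(1-\alpha)^+<\beta<1$ and $b\in C_b^\beta$. Suppose that {\rm(A$_1$)} and {\rm(A$_2$)} hold and that $\nu$ is carried by $B_R$. For all $\lambda\ge1$ and $f\in C_b^\beta$, equation \eqref{PDE} has a solution $u\in\sC^{\alpha+\beta}$, and
\begin{equation}\label{Sch}
\lambda\|u\|_\beta+\|u\|_{\alpha+\beta}\le C\|f\|_\beta .
\end{equation}
There is no other solution in $\bigcup_{s>\alpha\vee1}C_b^s$. The constant $C$ depends only on $d$, $\alpha$, $\beta$, $R$, $c_0$, $\rho$, $\nu(B_\rho^c)$, $\Lambda$ and $\|b\|_\beta$.
\end{theorem}

\begin{remark}
For $(1-\alpha)^+<\gamma<\beta$, it follows that $u$ is the unique solution in $C_b^{\alpha+\gamma}$ and that $\lambda\|u\|_{C_b^\gamma}+\|u\|_{C_b^{\alpha+\gamma}}\le C\|f\|_{C_b^\beta}$. This is \cite[Theorem 1.1]{Zha21}. The mass $\nu(B_\rho^c)$, which (A$_1$) does not control, is not listed among the parameters there, but it enters the constants of that proof as well.
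\end{remark}

We say that $\{X_t(x)\}$ is a \emph{$C^1$-stochastic diffeomorphism flow} if it has a version for which, almost surely, every $X_t(\cdot)$ is a $C^1$-diffeomorphism of $\R^d$, and $t\mapsto X_t$ and $t\mapsto X_t^{-1}$ are c\`adl\`ag in $C^1_{\rm loc}$. The two-parameter flow is then $X_t\circ X_r^{-1}$. The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.3]{Zha21}}]\label{T2}
Assume {\rm(A$_1$)--(A$_3$)}. Then \eqref{SDE} has a unique strong solution for every $x\in\R^d$. In addition:
\begin{itemize}
\item[(i)] if $Z$ has bounded jumps, then $X_t(x)$ is Malliavin differentiable for every $t\ge0$;
\item[(ii)] if {\rm(A$_4$)} holds, or if $\sigma$ is constant, then $\{X_t(x)\}$ is a $C^1$-stochastic diffeomorphism flow.
\end{itemize}
\end{theorem}

The proof simplifies the existing one in two places.
\begin{itemize}
\item The estimate \eqref{Sch} is read off at a single maximum point. We need no $L^p$ theory, no partition of unity in space or frequency, and no bounds on the density of $Z$. The same argument covers all $\alpha$.
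\item Malliavin differentiability follows from one application of Gronwall's inequality. No Malliavin derivative is computed.
\end{itemize}

\subsection{Background and main approach}
The reduction of \eqref{SDE} to \eqref{PDE} is Zvonkin's method \cite{Zvo74}. It was developed for stable noise by Priola \cite{Pri12}, and for $\alpha<1$ in \cite{CSZ18,CZZ21}; the last paper essentially contains the well-posedness part of Theorem \ref{T2}. Malliavin differentiability was obtained earlier by Haadem and Proske \cite{HP14} for additive, truncated, rotationally symmetric noise with $\alpha>1$.

Silvestre \cite{Sil12} proved the Schauder estimate for the fractional Laplacian with drift and $\alpha<1$. Three methods have been used for more general $\nu$. The first freezes the coefficients along an integral curve of $b$ and uses density estimates \cite{CMP20,HWW20}. For general stable measures it requires $\alpha>1/2$. The second, that of \cite{CZZ21,Zha21}, starts from $L^p$ energy estimates for Littlewood--Paley blocks. In \cite{Zha21} it reaches H\"older spaces through several commutator estimates, two localizations and Sobolev embedding.

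The third method is the closest to ours. One evaluates the equation for a block at its maximum point, where the drift term vanishes. This idea is due to Wang and Zhang \cite{WZ11} and was applied to Schauder estimates in \cite{ZZ18,LZ22,SX23}. It requires a lower bound on the nonlocal term at that point. Li and Zhao \cite{LZ26} point out that the usual bound does not apply to general anisotropic measures. They restore it by cutting each block into narrow cones, restricting the pieces to lines, and proving a one-dimensional inequality by compactness and analyticity. Theirs is the shortest earlier argument we know for singular $\nu$. It gives the a priori estimate with exponent $\alpha+\beta$ for the parabolic equation with $\alpha<1$, $\sigma$ the identity and $\nu$ stable, not necessarily symmetric. They also indicate an extension to kernels lying between two stable measures.

We keep the outline of the third method, but obtain the lower bound without frequency localization. By Taylor's formula, (A$_1$) bounds the nonlocal term from below at any maximum point where the Hessian is not small. At a fixed frequency scale the Hessian may vanish, as it does for $9\cos x-\cos3x$ at $0$. (This example is from Choi and Ryu \cite{CR26}, who overcome the problem for second order operators by renorming each block.) We therefore let the scale vary. Put $v_t=\Delta^2e^{t\Delta}u$ and, for a given $m>0$, maximize $t^mv_t(x)$ over both $t$ and $x$. The first order condition in $t$ and the heat equation give
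\[
-\Delta v_t(x)=\frac mt\,v_t(x),
\]
which is the missing bound on the Hessian. Only the moments in (A$_1$) are used, so $\nu$ may even be purely atomic.

Choosing a worst point and scale is familiar from blow-up proofs of Schauder estimates \cite{Sim97}, and extrema of normalized heat derivatives are used for scale selection in image analysis \cite{Lin98}. We have not seen the identity above used to obtain dissipation. Our treatment of variable $\sigma$ in Lemma \ref{L-frozen} is the elementary estimate used for $\alpha>1$ in \cite{HWW20}; since $\alpha+\beta>1$ and the jumps are bounded, it suffices for all $\alpha$. The criterion for Malliavin differentiability in Lemma \ref{L-Mall} is a form of Mehler's formula on Poisson space \cite[Chapter 20]{LP18}. Such couplings are used to measure Malliavin smoothness on Wiener space by Geiss and Ylinen \cite{GY21}.

Section \ref{S2} records the classical facts we use, none of which involves a nonlocal Schauder estimate or an irregular drift. Section \ref{S3} proves Theorem \ref{T1}, and Section \ref{S4} proves Theorem \ref{T2}.

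\section{Preliminary}\label{S2}

\subsection{H\"older spaces and the heat semigroup}
Let $P_t=e^{t\Delta}$, with Gaussian kernel $p_t$. The following facts are classical. See \cite{Tri92}, in particular Section 2.6.4 for (b), and \cite[Chapters 3 and 4]{Kry96}.

\begin{lemma}\label{L-Holder}
\leavevmode
\begin{itemize}
\item[(a)] If $0<\theta'<\theta$, then $C_b^\theta\subseteq\sC^\theta\subseteq C_b^{\theta'}$ continuously, and for every $\kappa>0$,
\[
\|u\|_{C_b^{\theta'}}\le\kappa\|u\|_\theta+C_\kappa\|u\|_\infty .
\]
\item[(b)] If $0<\theta<4$, then $\|u\|_\infty+\sup_{t>0}t^{2-\theta/2}\|\Delta^2P_tu\|_\infty$ is an equivalent norm on $\sC^\theta$.
\item[(c)] If $\lambda,\eps>0$ and $0<\beta<1$, then $\lambda-\eps\Delta:C_b^{2+\beta}\to C_b^\beta$ is an isomorphism.
\end{itemize}
\end{lemma}

The kernel $k_t:=\Delta^2p_t$ has integral zero, and scaling gives
\begin{equation}\label{heat}
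\int|k_t(y)|\,|y|^\beta\,\dd y=Ct^{\beta/2-2},\qquad \|\nabla^4P_tu\|_\infty\le Ct^{-2}\|u\|_\infty .
\end{equation}

\subsection{Malliavin derivative for L\'evy processes}
Let $N$ be the jump measure of $Z$ and $\tN$ its compensated version. Fix $T>0$. Every square integrable functional of $N$ on $[0,T]\times\R^d$ has a chaos expansion $\Phi(N)=\sum_nI_n(f_n)$ with symmetric kernels $f_n\in L^2((\dd t\otimes\nu)^n)$. Here $I_n(f_n)$ is $n!$ times the iterated integral of $f_n$ against $\tN$ over $t_1<\dots<t_n$. As in \cite{Zha21} and \cite[Chapter 12]{DOP09}, $\Phi(N)$ is called \emph{Malliavin differentiable} if $\sum_nn\,n!\|f_n\|_{L^2}^2<\infty$.

For $p\in(0,1)$, take independent Poisson random measures $N_0,N_1,N_2$, the first with intensity $(1-p)\,\dd t\otimes\nu$ and the other two with intensity $p\,\dd t\otimes\nu$. Then
\begin{equation}\label{couple}
N':=N_0+N_1\quad\text{and}\quad N'':=N_0+N_2
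\end{equation}
are copies of $N$, and both are Poisson in the joint filtration.

\begin{lemma}\label{L-Mall}
If $\Phi(N)\in L^2$ and $\E|\Phi(N')-\Phi(N'')|^2\le Cp$ for all $p\in(0,1)$, then $\Phi(N)$ is Malliavin differentiable.
\end{lemma}

\begin{proof}
For predictable square integrable $H'$ and $H''$, It\^o's isometry gives
\[
\E\Big[\int H'\,\dd\tN'\int H''\,\dd\tN''\Big]=(1-p)\,\E\int H'H''\,\dd t\,\nu(\dd z).
\]
Iterating, we see that the $n$th chaos term of $\Phi(N')$ and the $m$th chaos term of $\Phi(N'')$ have inner product $(1-p)^nn!\|f_n\|_{L^2}^2$ if $n=m$, and zero otherwise. Hence
\[
\frac1p\,\E|\Phi(N')-\Phi(N'')|^2=2\sum_n\frac{1-(1-p)^n}{p}\,n!\|f_n\|_{L^2}^2 .
\]
Let $p\to0$ and apply Fatou's lemma.
\end{proof}

\subsection{SDEs with regular coefficients}
Consider
\begin{equation}\label{SDEY}
\dd Y_t=a(Y_t)\,\dd t+\int g(Y_{t-},z)\,\tN(\dd t,\dd z).
\end{equation}
Part (a) below is \cite[Theorem 3.1]{Kun04}. Part (b) is Kunita's flow theorem \cite[Theorem 3.11]{Kun04}, which is also the one used in \cite{Zha21}. In the form stated here it is a special case of \cite[Theorem 2.1]{LM15}.

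\begin{lemma}\label{L-Kunita}
Let $K\in L^2(\nu)$ be bounded on $\operatorname{supp}\nu$, and let $z$ range over $\operatorname{supp}\nu$.
\begin{itemize}
\item[(a)] Suppose that $a$ is bounded and Lipschitz, and that the supremum norm and Lipschitz constant of $g(\cdot,z)$ are at most $K(z)$. Then \eqref{SDEY} has a pathwise unique strong solution for each initial value independent of $N$.
\item[(b)] Suppose also that $a\in C_b^{1+\eta}$ and $\|g(\cdot,z)\|_{1+\eta}\le K(z)$ for some $\eta\in(0,1)$, and that the matrices $I+\nabla_yg(y,z)$ have uniformly bounded inverses. Then $\{Y_t(y)\}$ is a $C^1$-stochastic diffeomorphism flow.
\end{itemize}
\end{lemma}

\section{A study of the resolvent equation}\label{S3}

In this section the hypotheses of Theorem \ref{T1} are in force, and $s$ is any number with
\begin{equation}\label{s}
\alpha\vee1<s<(\alpha+\beta)\wedge2 .
\end{equation}
By (A$_1$), $\nu(B_r\setminus B_{r/2})\le4c_0^{-1}r^{-\alpha}$ for $r\le\rho$. Summing over dyadic shells gives
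\begin{equation}\label{mom}
\int|z|^\theta\nu(\dd z)\le C_\theta<\infty\qquad\text{for every }\theta>\alpha .
\end{equation}

\subsection{Constant coefficient case}
For $y\in\R^d$, let $A_y$ be the operator with coefficients frozen at $y$:
\[
A_y\varphi(x):=\frac12\int\big[\varphi(x+\sigma(y)z)+\varphi(x-\sigma(y)z)-2\varphi(x)\big]\nu(\dd z)+b(y)\cdot\nabla\varphi(x).
\]
Since $\nu$ is symmetric, $\cL^b\varphi(x)=A_x\varphi(x)$.

\begin{lemma}\label{L-frozen}
If $\nabla\varphi\in C_b^{s-1}$, then for all $y,y'$,
\[
\|A_y\varphi\|_\infty\le C\|\nabla\varphi\|_{s-1},\qquad \|A_y\varphi-A_{y'}\varphi\|_\infty\le C|y-y'|^\beta\|\nabla\varphi\|_{s-1}.
\]
If moreover $\varphi$ has a global maximum at $x$, then $A_y\varphi(x)\le0$.
\end{lemma}

\begin{proof}
Fix $x$ and put $F(h)=\varphi(x+h)+\varphi(x-h)-2\varphi(x)$. Then $F(0)=0$ and $\nabla F(h)=\nabla\varphi(x+h)-\nabla\varphi(x-h)$. So for $|h|,|h'|\le\Lambda|z|$,
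\begin{equation}\label{F}
|F(h)-F(h')|\le C\|\nabla\varphi\|_{s-1}|z|^{s-1}|h-h'|.
\end{equation}
Take $h=\sigma(y)z$, and $h'=0$ or $h'=\sigma(y')z$, and integrate using \eqref{mom}. As $\sigma,b\in C_b^\beta$, both bounds follow. At a global maximum, $F\le0$ and $\nabla\varphi(x)=0$.
\end{proof}

The next lemma makes the last assertion quantitative. It is the only place where non-degeneracy is used.

\begin{lemma}\label{L-Taylor}
Let $V\in C^4$ have bounded derivatives of orders one to four and a global maximum at $x$. There are $c_1,C_1>0$, depending only on $d,c_0,\Lambda$, such that for all $y\in\R^d$ and $r\in(0,\rho)$,
\[
-A_yV(x)\ge r^{2-\alpha}\Big(c_1|\Delta V(x)|-C_1r^2\|\nabla^4V\|_\infty\Big).
\]
\end{lemma}

\begin{proof}
The drift term vanishes at $x$, and the integrand in $-A_yV(x)$ is nonnegative. We may therefore restrict the integral to $B_r$. Let $e_i$ be orthonormal eigenvectors of $-\nabla^2V(x)$. The eigenvalues $m_i$ are nonnegative and their sum is $|\Delta V(x)|$. By Taylor's formula,
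\[
2V(x)-V(x+h)-V(x-h)\ge\sum_im_i\langle e_i,h\rangle^2-C\|\nabla^4V\|_\infty|h|^4 .
\]
Put $h=\sigma(y)z$ and integrate over $B_r$. Since $|\sigma(y)^{\top}e_i|\ge\Lambda^{-1}$, (A$_1$) gives
\[
\int_{B_r}\langle e_i,\sigma(y)z\rangle^2\nu(\dd z)\ge c_0\Lambda^{-2}r^{2-\alpha},\qquad
\int_{B_r}|\sigma(y)z|^4\nu(\dd z)\le c_0^{-1}\Lambda^4r^{4-\alpha},
\]
and the lemma follows.
\end{proof}

\subsection{Varying coefficient case}
We add a viscosity term $\eps\Delta$, which is needed only to construct solutions. To ensure that suprema are attained we use the convex function $\ell(x)=\sqrt{1+|x|^2}$. Its derivatives of each positive order are bounded, so $|\Delta\ell|+|A_y\ell|\le C$ by Lemma \ref{L-frozen}.

\begin{lemma}\label{L-max}
Let $\lambda>0$ and $\tau\in[0,1]$. Suppose that either $\eps=0$ and $u\in C_b^s$, or $\eps\in(0,1]$ and $u\in C_b^{2+\beta}$. Then $f:=\lambda u-\eps\Delta u-\tau\cL^bu$ satisfies $\lambda\|u\|_\infty\le\|f\|_\infty$.
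\end{lemma}

\begin{proof}
For $\kappa>0$, the function $u-\kappa\ell$ attains its maximum at some $x$. There $(\eps\Delta+\tau\cL^b)u(x)\le C\kappa$, so $\lambda(u-\kappa\ell)\le\lambda u(x)\le\|f\|_\infty+C\kappa$ on $\R^d$. Let $\kappa\to0$, and repeat with $-u$.
\end{proof}

We come to the main step.

\begin{proposition}\label{P-main}
Let $\lambda\ge1$, $\eps\in(0,1]$ and $f\in C_b^\beta$. If $u\in C_b^{2+\beta}$ solves
\begin{equation}\label{visc}
\lambda u-\eps\Delta u-\cL^bu=f,
\end{equation}
then \eqref{Sch} holds with $C$ independent of $\lambda$ and $\eps$.
\end{proposition}

\begin{proof}
Put $v_t=\Delta^2P_tu=k_t*u$ and $Q=\|f\|_\beta+\|u\|_s$.

\emph{Step 1: freezing.} Fix $x$. Equation \eqref{visc} says that
\[
(\lambda-\eps\Delta-A_x)u(y)=f(y)+(A_y-A_x)u(y),\qquad y\in\R^d .
\]
By Lemma \ref{L-frozen}, the right side differs from the constant $f(x)$ by at most $CQ|y-x|^\beta$. Convolve with $k_t$ and evaluate at $x$. Convolution commutes with $A_x$ and $\int k_t=0$, so \eqref{heat} gives
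\begin{equation}\label{upper}
|(\lambda-\eps\Delta-A_x)v_t(x)|\le CQ\,t^{\beta/2-2},\qquad t>0,\ x\in\R^d .
\end{equation}

\emph{Step 2: choice of the point and the scale.} Let
\[
w(t)=t^{2-\beta/2}(\lambda+t^{-\alpha/2}),\qquad M=\sup_{t>0}w(t)\|v_t\|_\infty .
\]
We shall prove $M\le CQ$. The two powers of $t$ in $w$ have exponents in $[\frac12,2]$, so
\begin{equation}\label{w}
w'(t)\ge\frac{w(t)}{2t},\qquad w(t)\le4w(t/2).
\end{equation}
The quantity $w(t)\|v_t\|_\infty$ is $O(t^{1-\alpha/2})$ as $t\to0$, by Lemma \ref{L-Holder}(b) with $\theta=2+\beta$. It is $O(t^{-\beta/2})$ as $t\to\infty$, by \eqref{heat}. It therefore tends to zero at both ends, and $M<\infty$.

We may assume that $M>0$ and, changing the signs of $u$ and $f$ if necessary, that $M=\sup_{t,x}w(t)v_t(x)$. For all small $\kappa\in(0,M)$, the set where
\[
w(t)v_t(x)-\kappa\ell(x)\ge M/2
\]
is a nonempty compact subset of $(0,\infty)\times\R^d$. From now on $(t,x)$ is a point at which the left side is maximal. Then $V:=w(t)v_t-\kappa\ell$ has a global maximum at $x$, and $w(t)v_t(x)\ge M/2$.

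The derivative in $t$ vanishes at this point. Since $\partial_tv_t=\Delta v_t$, this means that $w(t)\Delta v_t(x)=-w'(t)v_t(x)$. By \eqref{w} and the convexity of $\ell$,
\begin{equation}\label{Hess}
-\Delta V(x)=w'(t)v_t(x)+\kappa\Delta\ell(x)\ge\frac M{4t}.
\end{equation}

\emph{Step 3: dissipation.} Suppose first that $t\le1$. As $v_t=P_{t/2}v_{t/2}$, \eqref{heat} and \eqref{w} give
\[
\|\nabla^4V\|_\infty\le Ct^{-2}w(t)\|v_{t/2}\|_\infty+C\kappa\le C_2Mt^{-2}.
\]
Fix $\vartheta\in(0,\rho)$ with $C_1C_2\vartheta^2\le c_1/8$. Lemma \ref{L-Taylor} with $r=\vartheta\sqrt t$, together with \eqref{Hess}, yields
\[
-A_xV(x)\ge\tfrac18c_1\vartheta^{2-\alpha}Mt^{-\alpha/2}.
\]
If $t>1$, we use instead $-A_xV(x)\ge0$ and $t^{-\alpha/2}\le\lambda$. In both cases, since $w(t)v_t(x)\ge M/2$ and $\Delta V(x)\le0$, there is a constant $c>0$ such that
\begin{align*}
c(\lambda+t^{-\alpha/2})M&\le\lambda w(t)v_t(x)-(\eps\Delta+A_x)V(x)\\
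&\le w(t)\,(\lambda-\eps\Delta-A_x)v_t(x)+C\kappa\\
&\le C(\lambda+t^{-\alpha/2})Q+C\kappa .
\end{align*}
The last line is \eqref{upper}. Divide by $\lambda+t^{-\alpha/2}\ge1$ and let $\kappa\to0$ to get $M\le CQ$.

\emph{Step 4: conclusion.} By Lemma \ref{L-Holder}(b) and Lemma \ref{L-max},
\[
\lambda\|u\|_\beta+\|u\|_{\alpha+\beta}\le C(\lambda\|u\|_\infty+M)\le C(\|f\|_\beta+\|u\|_s).
\]
Since $s<\alpha+\beta$ and $\|u\|_\infty\le\|f\|_\infty$, Lemma \ref{L-Holder}(a) lets us absorb the last term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Uniqueness follows from Lemma \ref{L-max}, because $s$ in \eqref{s} can be arbitrarily close to $\alpha\vee1$.

For existence we first solve \eqref{visc}, in which $\cL^b$ is a lower order term. Indeed, let $u\in C_b^{2+\beta}$ and $u^h=u(\cdot+h)-u$. By Lemma \ref{L-frozen},
\begin{align*}
|\cL^bu(x+h)-\cL^bu(x)|&=|(A_{x+h}-A_x)u(x+h)+A_xu^h(x)|\\
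&\le C\big(|h|^\beta\|u\|_s+\|u^h\|_s\big).
\end{align*}
We have $\|u^h\|_{C_b^2}\le C|h|^\beta\|u\|_{2+\beta}$ and $\|u^h\|_\infty\le C|h|^\beta\|u\|_\beta$. As $s<2$, Lemma \ref{L-Holder}(a), applied to $u^h$ and then to $u$, shows that for every $\kappa>0$,
\[
\|\cL^bu\|_\beta\le\kappa\|u\|_{2+\beta}+C_\kappa\|u\|_\infty .
\]
Combined with Lemmas \ref{L-Holder}(c) and \ref{L-max}, this gives
\[
\|u\|_{2+\beta}\le C_{\lambda,\eps}\|(\lambda-\eps\Delta-\tau\cL^b)u\|_\beta\qquad\text{for all }\tau\in[0,1].
\]
These operators map $C_b^{2+\beta}$ boundedly into $C_b^\beta$, and the one with $\tau=0$ is onto. By the method of continuity, \eqref{visc} has a solution $u_\eps\in C_b^{2+\beta}$.

By Proposition \ref{P-main}, the $u_\eps$ satisfy \eqref{Sch} uniformly in $\eps$. By the Arzel\`a--Ascoli theorem, along a sequence $\eps\to0$ they converge in $C^1_{\rm loc}$ to some $u$, which also satisfies \eqref{Sch}. By \eqref{F}, \eqref{mom} and dominated convergence, $\cL^bu$ is continuous and $\cL^bu_\eps\to\cL^bu$ boundedly and pointwise. Finally, $\eps\Delta u_\eps\to0$ as distributions. So \eqref{PDE} holds in the sense of distributions, and by continuity everywhere.
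\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S4}

Decreasing $\beta$ if necessary, we assume $1-\alpha/2<\beta<1$. In Steps 1--3 we also assume that $\nu$ has bounded support, and $z$ ranges over that support. By symmetry we then have $\dd Z_t=\int z\,\tN(\dd t,\dd z)$. Apart from Step 2, the argument follows the usual lines \cite{Pri12,CZZ21,Zha21}.

\medskip
\emph{Step 1: Zvonkin's transform and well-posedness.}
By (A$_3$) we can choose $\mu$ with
\[
\alpha/2<\mu<(\alpha+\beta-1)\wedge1 .
\]
Note that $1+\mu>\alpha$. Use Theorem \ref{T1} to solve $\lambda u-\cL^bu=b$ componentwise. Then $u\in C_b^{1+\mu}$. By \eqref{Sch} and Lemma \ref{L-Holder}(a), we can fix $\lambda$ so large that $\|\nabla u\|_\infty\le\frac12$. Thus $\phi(x):=x+u(x)$ is a $C^1$-diffeomorphism with $\cL^b\phi=\lambda u$. Its inverse $\psi$ satisfies $\nabla\psi=(\nabla\phi)^{-1}\circ\psi\in C_b^\mu$. Set
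\begin{gather*}
J_z(x)=x+\sigma(x)z,\qquad G(x,z)=\phi(J_z(x))-\phi(x),\\
a(y)=\lambda u(\psi(y)),\qquad g(y,z)=G(\psi(y),z).
\end{gather*}
Clearly $a\in C_b^{1+\mu}$ and $|g(y,z)|\le C|z|$.

We claim that $X$ solves \eqref{SDE} if and only if $Y=\phi(X)$ solves \eqref{SDEY} with $Y_0=\phi(x)$. It\^o's formula is valid for $\phi$ and $\psi$ along solutions of these equations. To see this, mollify the function. The integrands in the martingale term and in the compensator are then bounded by $C|z|$ and $C|z|^{1+\mu}$ respectively, uniformly in the mollification, so \eqref{mom} allows passage to the limit.

If $X$ solves \eqref{SDE}, the formula gives
\[
\dd\phi(X_t)=\cL^b\phi(X_t)\,\dd t+\int G(X_{t-},z)\,\tN(\dd t,\dd z),
\]
which is \eqref{SDEY}. Conversely, let $Y$ solve \eqref{SDEY} and apply the formula to $\psi$. At a point $y=\phi(x)$, the jump coefficient of $\psi(Y)$ is $\psi(y+g(y,z))-\psi(y)=\sigma(x)z$. Since $\nabla\psi(y)\nabla\phi(x)=I$, its drift is
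\[
\nabla\psi(y)\Big(\cL^b\phi(x)-\int\big[G(x,z)-\nabla\phi(x)\sigma(x)z\big]\nu(\dd z)\Big)=\nabla\psi(y)\nabla\phi(x)b(x)=b(x).
\]
This proves the claim.

The function $G(\cdot,z)$ is Lipschitz, and wherever $\sigma$ is differentiable,
\begin{equation}\label{DG}
\nabla_xG(x,z)=\big[\nabla u(J_z(x))-\nabla u(x)\big]+\nabla\phi(J_z(x))\,\nabla_x(\sigma(x)z).
\end{equation}
Hence $g(\cdot,z)$ has Lipschitz constant at most $C|z|^\mu$, and this bound lies in $L^2(\nu)$ because $2\mu>\alpha$. By Lemma \ref{L-Kunita}(a), equation \eqref{SDEY} has a pathwise unique strong solution. The same is therefore true of \eqref{SDE}, also for random initial values independent of the noise.

\medskip
\emph{Step 2: proof of {\rm(i)}.}
Fix $T>0$. Let $Y'$ and $Y''$ solve \eqref{SDEY} from $\phi(x)$, driven by the measures $N'$ and $N''$ of \eqref{couple}. Their second moments are bounded on $[0,T]$, and
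\begin{align*}
\dd(Y'_t-Y''_t)={}&\big[a(Y'_t)-a(Y''_t)\big]\dd t+\int\big[g(Y'_{t-},z)-g(Y''_{t-},z)\big]\tN_0(\dd t,\dd z)\\
&+\int g(Y'_{t-},z)\,\tN_1(\dd t,\dd z)-\int g(Y''_{t-},z)\,\tN_2(\dd t,\dd z).
\end{align*}
The measures $N_1$ and $N_2$ have intensity $p\,\dd t\otimes\nu$. So It\^o's isometry and the bounds of Step 1 give
\[
\E|Y'_t-Y''_t|^2\le C\int_0^t\E|Y'_r-Y''_r|^2\,\dd r+Cp,\qquad t\le T,
\]
with $C$ independent of $p$. By Gronwall's inequality and the Lipschitz continuity of $\psi$, we get $\E|\psi(Y'_t)-\psi(Y''_t)|^2\le Cp$. As the solution is strong, $X_t(x)$, $\psi(Y'_t)$ and $\psi(Y''_t)$ are the same square integrable functional evaluated at $N$, $N'$ and $N''$. Lemma \ref{L-Mall} now gives (i).

\medskip
\emph{Step 3: proof of {\rm(ii)} under {\rm(A$_4$)}.}
Choose $0<\eta<\delta\wedge(\mu-\alpha/2)$. The bracket in \eqref{DG} is bounded by $C|z|^\mu$, and its values at two points $x,x'$ differ by at most
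\[
C\big(|z|\wedge|x-x'|\big)^\mu\le C|z|^{\mu-\eta}|x-x'|^\eta .
\]
The last term in \eqref{DG} has $C_b^\eta$ norm at most $C|z|$. Composing with $\psi$, we obtain $\|g(\cdot,z)\|_{1+\eta}\le C|z|^{\mu-\eta}$. This bound lies in $L^2(\nu)$ because $2(\mu-\eta)>\alpha$.

By (A$_4$), $q:=\sup_{z\in\operatorname{supp}\nu}\|\nabla\sigma\|_\infty|z|<1$, so $|(\nabla J_z)^{-1}|\le(1-q)^{-1}$. Since
\[
y+g(y,z)=\phi\circ J_z\circ\psi(y),
\]
the matrices $I+\nabla_yg(y,z)$ have uniformly bounded inverses. By Lemma \ref{L-Kunita}(b), $Y$ is a $C^1$-stochastic diffeomorphism flow, and so is $X_t=\psi\circ Y_t\circ\phi$.

\medskip
\emph{Step 4: large jumps.}
Now let $\nu$ have unbounded support. Remove from $Z$ its jumps of size at least $1$ and call the result $Z^0$. Its L\'evy measure $\mathbf 1_{B_1}\nu$ satisfies (A$_1$), because $\rho<1$. The removed jumps occur at times $S_1<S_2<\cdots$ tending to infinity; put $S_0=0$. A process starting at $x$ solves \eqref{SDE} exactly when it solves the equation driven by $Z^0$ on each interval $[S_k,S_{k+1})$ and
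\begin{equation}\label{jump}
X_{S_k}=X_{S_k-}+\sigma(X_{S_k-})(Z_{S_k}-Z_{S_k-}),\qquad k\ge1 .
\end{equation}
The process $Z^0_{S_k+\cdot}-Z^0_{S_k}$ is a copy of $Z^0$ independent of the past at time $S_k$. Applying Step 1 on successive intervals therefore gives strong existence and pathwise uniqueness.

Finally, suppose that $\sigma$ is constant. Then (A$_4$) holds for $Z^0$, with $r_0=\infty$. By Step 3, each shifted copy of $Z^0$ generates a $C^1$-stochastic diffeomorphism flow $X^{(k)}$. On $[S_k,S_{k+1})$ we have $X_t=X^{(k)}_{t-S_k}\circ X_{S_k}$, and the map in \eqref{jump} is a translation. Thus $X_t$ is a finite composition of these flows and of translations, which completes the proof of (ii). \qed

\begin{thebibliography}{HWW20}

\bibitem[CMP20]{CMP20}
P.-\'E. Chaudru de Raynal, S. Menozzi and E. Priola.
Schauder estimates for drifted fractional operators in the supercritical case.
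\emph{J. Funct. Anal.}, 278(8):108425, 2020.

\bibitem[CR26]{CR26}
J.-H. Choi and J. Ryu.
A frequency localized maximum principle and its applications to time fractional equations with rough coefficients.
arXiv:2610.24476, 2026.

\bibitem[CSZ18]{CSZ18}
Z.-Q. Chen, R. Song and X. Zhang.
Stochastic flows for L\'evy processes with H\"older drifts.
\emph{Rev. Mat. Iberoam.}, 34(4):1755--1788, 2018.

\bibitem[CZZ21]{CZZ21}
Z.-Q. Chen, X. Zhang and G. Zhao.
Supercritical SDEs driven by multiplicative stable-like L\'evy processes.
\emph{Trans. Amer. Math. Soc.}, 374:7621--7655, 2021.

\bibitem[D\O P09]{DOP09}
G. Di Nunno, B. {\O}ksendal and F. Proske.
\emph{Malliavin Calculus for L\'evy Processes with Applications to Finance}.
Springer, 2009.

\bibitem[GY21]{GY21}
S. Geiss and J. Ylinen.
Decoupling on the Wiener space, related Besov spaces, and applications to BSDEs.
\emph{Mem. Amer. Math. Soc.}, 272(1335), 2021.

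\bibitem[HP14]{HP14}
S. Haadem and F. Proske.
On the construction and Malliavin differentiability of solutions of L\'evy noise driven SDEs with singular coefficients.
\emph{J. Funct. Anal.}, 266(8):5321--5359, 2014.

\bibitem[HWW20]{HWW20}
Z. Hao, Z. Wang and M. Wu.
Schauder's estimates for nonlocal equations with singular L\'evy measures.
arXiv:2002.09887, 2020.

\bibitem[Kry96]{Kry96}
N. V. Krylov.
\emph{Lectures on Elliptic and Parabolic Equations in H\"older Spaces}.
American Mathematical Society, 1996.

\bibitem[Kun04]{Kun04}
H. Kunita.
Stochastic differential equations based on L\'evy processes and stochastic flows of diffeomorphisms.
In \emph{Real and Stochastic Analysis}, pages 305--373. Birkh\"auser, 2004.

\bibitem[Lin98]{Lin98}
T. Lindeberg.
Feature detection with automatic scale selection.
\emph{Int. J. Comput. Vis.}, 30(2):79--116, 1998.

\bibitem[LM15]{LM15}
J.-M. Leahy and R. Mikulevi\v{c}ius.
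On some properties of space inverses of stochastic flows.
\emph{Stoch. Partial Differ. Equ. Anal. Comput.}, 3:445--478, 2015.
Numbering as in arXiv:1411.6277.

\bibitem[LP18]{LP18}
G. Last and M. Penrose.
\emph{Lectures on the Poisson Process}.
Cambridge University Press, 2018.

\bibitem[LZ22]{LZ22}
C. Ling and G. Zhao.
Nonlocal elliptic equation in H\"older space and the martingale problem.
\emph{J. Differential Equations}, 314:653--699, 2022.

\bibitem[LZ26]{LZ26}
Y. Li and G. Zhao.
On the Schauder estimates for non-local equations with drift: the supercritical case.
arXiv:2608.09051, 2026.

\bibitem[Pri12]{Pri12}
E. Priola.
Pathwise uniqueness for singular SDEs driven by stable processes.
\emph{Osaka J. Math.}, 49(2):421--447, 2012.

\bibitem[Sil12]{Sil12}
L. Silvestre.
On the differentiability of the solution to an equation with drift and fractional diffusion.
\emph{Indiana Univ. Math. J.}, 61(2):557--584, 2012.

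\bibitem[Sim97]{Sim97}
L. Simon.
Schauder estimates by scaling.
\emph{Calc. Var. Partial Differential Equations}, 5:391--403, 1997.

\bibitem[SX23]{SX23}
R. Song and L. Xie.
Weak and strong well-posedness of critical and supercritical SDEs with singular coefficients.
\emph{J. Differential Equations}, 362:266--313, 2023.

\bibitem[Tri92]{Tri92}
H. Triebel.
\emph{Theory of Function Spaces II}.
Birkh\"auser, 1992.

\bibitem[WZ11]{WZ11}
H. Wang and Z. Zhang.
A frequency localized maximum principle applied to the 2D quasi-geostrophic equation.
\emph{Comm. Math. Phys.}, 301:105--129, 2011.

\bibitem[Zha21]{Zha21}
G. Zhao.
Regularity properties of jump diffusions with irregular coefficients.
\emph{J. Math. Anal. Appl.}, 502:125220, 2021. First posted on arXiv in December 2018.

\bibitem[Zvo74]{Zvo74}
A. K. Zvonkin.
A transformation of the phase space of a diffusion process that removes the drift.
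\emph{Math. USSR-Sb.}, 22(1):129--149, 1974.

\bibitem[ZZ18]{ZZ18}
X. Zhang and G. Zhao.
Dirichlet problem for supercritical nonlocal operators.
arXiv:1809.05712, 2018.

\end{thebibliography}

\end{document}
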